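\documentclass[10pt,a4paper]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}{Problem}

\begin{document}

\title{Optimal periodic sorting on the two-dimensional mesh}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent A sorting algorithm is periodic if it repeats one fixed sequence of parallel steps. We show that the $n\times n$ mesh, with one key per processor, can be sorted into a suitable order in $O(n)$ steps in the worst case by an algorithm whose period does not depend on $n$. This is optimal, and it removes the logarithm from Schwiegelshohn's bound $O(n\log n)$ of 1988. The algorithm is obtained from a network of comparators of bounded length that has period three, the least possible value.
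\end{abstract}

\maketitle

Odd-even transposition sort orders $N$ keys on a line of $N$ processors by repeating the same two layers of comparators. It needs no counter and no memory besides the keys, and its running time matches the diameter of the line. On the $n\times n$ mesh these properties have been obtained only separately. Thompson and Kung~\cite{TK} and Schnorr and Shamir~\cite{SchSha} sort in $O(n)$ steps, but their algorithms pass through phases whose lengths depend on $n$. Shearsort~\cite{SchSen,KW} is periodic, but has period $\Theta(n)$ and takes $\Theta(n\log n)$ steps.

Several authors have searched for a two-dimensional analogue of odd-even transposition sort. Schwiegelshohn~\cite{Schw} found a two-dimensional systolic network of period eight that sorts $n^2$ keys in $O(n\log n)$ steps. Savari~\cite{Sav} showed that five natural candidates need $\Omega(n^2)$ steps even on average, and Ierardi~\cite{Ier} gave a variant with average running time $O(n\sqrt{\log n})$. Networks of constant period can be much faster than this~\cite{KKS,KLOW,Oes}, but only by comparing keys that lie far apart in any placement on the mesh. To our knowledge the bounds of Schwiegelshohn and Ierardi are the best known for local algorithms of constant period, so that the following problems have remained open.

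\begin{prob}\label{P:mesh}
Can the $n\times n$ mesh be sorted in $O(n)$ steps by an algorithm whose period is bounded independently of $n$?
\end{prob}

\begin{prob}\label{P:period}
Can this be done by comparators of bounded length alone, and if so, what is the least period?
\end{prob}

In Problem~\ref{P:mesh} we use the usual oblivious model, as formalised in~\cite{BRS}. A step is a matching of the mesh, each edge of which performs either a compare-exchange or an unconditional exchange, and the order of the processors is chosen together with the algorithm.

We answer both questions in the affirmative, in the worst case, and show that the least period is three. The order of the processors that we use is built recursively and resembles a space-filling curve. We do not know whether the snake-like order would do, or whether the unconditional exchanges can be avoided when only edges of the mesh are allowed. The constants are very large, and we make no attempt to reduce them.

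Section~\ref{S:lanes} introduces networks made of \emph{lanes}, on each of which odd-even transposition sort is run, and of \emph{links} between lanes. On inputs of zeros and ones, a lane that is supplied with zeros at its far end absorbs ones from its surroundings and returns none.

Section~\ref{S:net} contains the construction. The sorted order is divided into nested intervals called blocks, each of which is laid out in a small square. Every block is served by short pieces of lanes, and the pieces serving small blocks are joined to form the pieces serving large blocks.

Sections~\ref{S:empty} and~\ref{S:res} contain the analysis. Proposition~\ref{P:empty} shows that a block is quickly cleared of ones if its lanes receive an uninterrupted supply of zeros. Lemmas~\ref{L:either} and~\ref{L:spread} provide such a supply, or else a supply of ones from the other side, whenever few keys move.

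In Section~\ref{S:worst} we deduce that the unsorted region shrinks from one scale to the next in times whose sum is $O(n)$. Theorems~\ref{T:three} and~\ref{T:mesh} then solve Problems~\ref{P:period} and~\ref{P:mesh}.

\section{Lanes and links}\label{S:lanes}

This section fixes the terminology and proves two lemmas that involve no geometry.

\smallskip
Keys are stored in a linearly ordered set of \emph{cells}. For cells $a<b$ the \emph{comparator} $[a:b]$ leaves the smaller key in $a$ and the larger key in $b$. A \emph{layer} is a set of disjoint comparators. A \emph{network of period $p$} is a sequence of $p$ layers, and one application of all of them is a \emph{round}. By the zero-one principle~\cite[Sec.~5.3.4]{Knu} we may assume that all keys are $0$ or $1$. A one can then only move to a later cell. A set of cells is \emph{empty} if it contains only zeros. We shall use that a comparator does not increase the Hamming distance between two inputs.

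In our networks the cells are grouped into \emph{nodes}. A node $v$ consists of two consecutive cells $v'<v''$. The nodes are partitioned into finite increasing sequences called \emph{lanes}. A \emph{link} from a node $u$ to a later node $v$ is one of the comparators
\begin{align*}
[u'':v']\quad\text{(\emph{plain})},\qquad [u'':v'']\quad\text{(\emph{rear})},\qquad [u':v']\quad\text{(\emph{front})}.
\end{align*}
We say that it starts at $u$ and ends at $v$. Given a set of disjoint links, a round consists of three layers.
\begin{description}
\item[A] Apply $[u'':v']$ whenever $v$ is the successor of $u$ on a lane.
\item[B] Apply all links.
\item[C] Apply $[v':v'']$ for every node $v$.
\end{description}

We use the familiar picture of odd-even transposition sort as two streams that pass through each other. During layer \textbf{B} we say that $v'$ holds a \emph{forward token} and $v''$ holds a \emph{backward token}. Every comparator of \textbf{A} or \textbf{C} acts on one token of each kind, and we let these two tokens change places. Thus forward tokens advance along their lane by one node per round, and backward tokens retreat by one node per round. When two tokens pass each other, the forward token takes the larger value and the backward token takes the smaller value. Tokens are created and destroyed at the ends of the lanes. The following facts are immediate.
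\begin{description}
\item[T1] A backward token changes from $0$ to $1$ only at the end of a rear link. A forward token changes from $1$ to $0$ only at the start of a front link.
\item[T2] A plain or rear link moves a one only if the backward token at its start has the value $1$.
\item[T3] If the backward token at the start of a plain link has the value $1$ after layer \textbf{B}, then so has the forward token at its end.
\end{description}
Reversing the order of the cells and exchanging $0$ with $1$ exchanges forward with backward and front with rear. We call the resulting version of a statement its \emph{mirror image}.

\begin{lem}\label{L:flush}
Let $S$ consist of at most $L$ consecutive nodes of a lane, and suppose that no one ever enters $S$. Suppose that in at least $2L$ of the first $t$ rounds the backward token at the last node of $S$ has the value $0$ after layer \textbf{B}. Then $S$ is empty after $t+L$ rounds.
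\end{lem}

\begin{proof}
These tokens visit all cells of $S$ in decreasing order, and keep the value $0$ because no one enters $S$. An empty initial part of $S$ stays empty. When the $q$-th token is in the $q$-th cell of $S$, the previous token has already visited the previous cell. By induction the first $q$ cells are empty from then on.
\end{proof}

Let $P$ and $R$ be disjoint sets of lanes, and number the nodes of each lane consecutively. A \emph{rear crossbar} consists of one rear link for each pair $(p,r)\in P\times R$, from node number $a(p,r)$ of $p$ to node number $\tilde a(p,r)$ of $r$, such that
\begin{align}\label{eq:sync}
a(p,r)-\tilde a(p,r)=f(p)-\tilde f(r)
\end{align}
for some functions $f$ and $\tilde f$. We also require that no rear link ends on a lane of $P$, and that on a lane of $R$ no other rear link ends between those of the crossbar.

For a backward token the sum of node number and round number is constant. The tokens for which this sum equals $s+f(p)$ on $p$, and $s+\tilde f(r)$ on $r$, form the $s$-th \emph{wave}. By~\eqref{eq:sync} the crossbar compares each token on $P$ with exactly the tokens on $R$ of the same wave. A \emph{front crossbar} is the mirror image of a rear crossbar.

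\begin{lem}\label{L:cross}
If $z$ tokens of a wave enter a rear crossbar on $R$ with the value $0$, then at most $\max\{0,|P|-z\}$ tokens of this wave leave it on $P$ with the value $1$.
\end{lem}

\begin{proof}
Suppose that some token leaves on $P$ with the value $1$. By \textbf{T1} it had this value throughout, so each of the $z$ tokens had changed to $1$ before meeting it. Each such change turned a token of the wave on $P$ from $1$ to $0$. By \textbf{T1} this happens at most once to each of them, and is permanent. Hence at least $z$ tokens leave on $P$ with the value $0$.
\end{proof}

\section{The network}\label{S:net}

We now build lanes and links on a square grid of \emph{points}, in such a way that each point carries a bounded number of cells. Lemma~\ref{L:load} bounds the congestion, Lemma~\ref{L:length} bounds the lengths of the lanes, and Lemma~\ref{L:taps} concerns the links that remove ones from lanes passing through a block.

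\smallskip
A \emph{sweep} of a square array is a closed walk, starting in the lower left corner, that traverses every row and every column in both directions. We use the sweep that runs along each row and back, and then along each column and back. It visits each entry a bounded number of times. Fix an integer $\Lambda\geq24$ such that $24$ sweeps, two shortest paths and six further visits never use an entry more than $\Lambda$ times, and put $\Gamma=2\Lambda$.

The construction depends on integers $K\geq6\Gamma^4$, $J\geq3$ and $\mu$. The letter $c$ denotes a constant that may change from line to line, and $c_1,c_2,c_3$ are fixed positive integers. None of them depends on $K$, $J$ or $\mu$. For $0\leq j\leq J$ set
\begin{align*}
K_j=K\Gamma^{2j},\qquad k_j=K_jK_{j+1}\cdots K_{J-1},\qquad g_j=\mu\Gamma^{J-j},
\end{align*}
and assume $1\leq\mu\leq\Gamma K_J$. We work on an array of $k_0\times k_0$ \emph{tiles}. For each $j$ it is divided into \emph{squares of level $j$}, which consist of $k_j\times k_j$ tiles.

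\smallskip
\emph{Blocks.} For each level $j$ we define a two-sided infinite sequence of \emph{blocks}, and write $B^-$ and $B^+$ for the predecessor and the successor of a block $B$. Each block is given a square of its level, and the squares of $B$ and $B^+$ are equal or share a side. The blocks of level $0$ are called \emph{roots}. In the end only one root will be kept.

Let $j<J$. In the square of each block of level $j$ choose a first and a last square of level $j+1$, such that the last square of $B$ and the first square of $B^+$ are equal or share a side. The block $B$ has \emph{children} $X_1,\dots,X_Q$ of level $j+1$. Their squares lie in that of $B$ and form the following sequence: the first square three times, a shortest path to the corner, $24$ sweeps numbered $0,\dots,23$, a shortest path to the last square, and the last square three times. Thus $K_j^2+6\leq Q\leq\Lambda K_j^2$, and no square occurs more than $\Lambda$ times. We write $X_0=X_1^-$ and $X_{Q+1}=X_Q^+$. Every block will be an interval of cells, namely the union of its children in this order.

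\smallskip
\emph{Routes.} A \emph{stop} is a pair $(Z,i)$, where $Z$ is a block of some level $j$ and $1\leq i\leq k_j$. We call $i$ its index. Every block has a family of \emph{routes}, each of which is \emph{active} or \emph{passive}.

A block $F$ of level $J$ has a single route, which is active. It consists of the stop $(F^-,1)$, a walk called the \emph{escort} of $F$, which is defined below, and the stop $(F^+,1)$.

A block $B$ of level $j<J$ has routes of four types. \emph{Collectors} and \emph{active carriers} are active, while \emph{reservoirs} and \emph{passive carriers} are passive. For each type and each $i\leq k_{j+1}$ there are $g_j$ routes, each of which is at first the list
\begin{align*}
(B^-,i),\ (X_0,i),\ (X_1,i),\ \dots,\ (X_{Q+1},i),\ (B^+,i).
\end{align*}
So there are $b_j=g_jk_{j+1}$ routes of each type. With $b_J=1$ we have $b_j\geq\Gamma b_{j+1}\geq48b_{j+1}$. Now every active route of a child $X_q$ is \emph{adopted} by an active carrier of $B$, and every passive route by a passive carrier. This means that it is substituted for the three stops of the carrier in $X_{q-1}$, $X_q$ and $X_{q+1}$. A carrier may adopt several routes, provided that these triples are disjoint. The adoptions are chosen in Lemma~\ref{L:length}.

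The lanes will be the routes of the roots. Every route is part of a lane, an active lane contains only active routes, and a passive lane contains only passive routes. A lane has at most one stop in each block. In particular it does not contain both a route of $B^-$ and a route of $B^+$.

\smallskip
\emph{Segments.} A \emph{segment} is a directed run of one or more consecutive tiles in a row or column. The \emph{home} of the stop $(Z,i)$ is the tile $(i,i)$ of the square of $Z$. A \emph{circuit} consists of six segments in this square. It leads from home to the left side, along the complete row, back home, to the bottom, up the complete column, and back home. We replace each stop by three circuits. These $18$ segments belong to $Z$ and are given the \emph{phases} $3,\dots,20$.

Consecutive stops of a lane with no escort between them are joined, from home to home, by a horizontal segment followed by a vertical one. There are three cases. If the stops lie in $Z$ and $Z^+$, we cut this path where it leaves the square of $Z$, if it does. The first part belongs to $Z$ and uses the phases $21$ and $22$, and the second part belongs to $Z^+$ and uses the phases $1$ and $2$. If the stops lie in $Z$ and in the last child of $Z$, the path belongs to $Z$ and uses the phases $21$ and $22$. If they lie in the first child of $Z$ and in $Z$, it belongs to $Z$ and uses the phases $1$ and $2$.

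The segments defined so far are called \emph{original}. Going through the levels $j=0,\dots,J-1$, we cut each segment of a block of level $j$ along the squares of level $j+1$. If its phase is $s$, the parts are handed to the children with which sweep number $s$ traverses the row or column in question in the same direction. (We fix one such traversal in advance.) There they count as segments of phase $1$. The segments of the blocks of level $J$ are single tiles and are called \emph{visits}. Each lane has now become a sequence of visits and escorts. It meets the blocks of level $J$ in increasing order, and within such a block its visits have increasing phases.

\begin{lem}\label{L:load}
There is a constant $c_1$ such that, whatever the adoptions, a block of level $j$ has at most $c_1g_j$ original segments in any row or column of tiles.
\end{lem}

\begin{proof}
The stops in a block $Z$ of level $j$ come from routes of $Z^-$ and $Z^+$, of the parent of $Z$, and of at most one neighbour of this parent. Hence at most $8(1+\Gamma)g_j$ of them have a given index. Each original segment of $Z$ is part of, or is attached to, a stop in $Z$, in $Z^\pm$, or in the first or last child of $Z$, and lies in the row or column of the home of that stop. Each stop accounts for a bounded number of segments.
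\end{proof}

Let each tile consist of $m\times m$ points, where $m=4c_1g_0$. Set
\begin{align*}
\ell_j=mk_j,\qquad L_j=\Gamma^jK_j\ell_j.
\end{align*}
A square of level $j$ has side length $\ell_j$, and for $j<J$
\begin{align}\label{eq:par}
b_j=\frac{\ell_{j+1}}{4c_1\Gamma^j},\qquad
\frac{\ell_j^2}{b_j}=4c_1L_j,\qquad
L_{j+1}=\Gamma^{j+3}\ell_j\leq\frac{L_j}{6\Gamma},\qquad
m^2\leq cL_J.
\end{align}
Within one root a tile lies in the squares of at most $\Lambda^j$ blocks of level $j$. It therefore lies on at most $\sum_j\Lambda^jc_1g_j\leq m/2$ horizontal original segments, and likewise for vertical ones. By colouring intervals we can give each original segment a \emph{track} in $\{0,\dots,m-1\}$, such that segments of one root that share a tile have different tracks. Visits inherit these tracks. Note also that a block has at most $m$ segments, original or not, in any row or column.

\smallskip
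\emph{Walks.} We use coordinates $0,\dots,m-1$ within a tile. The \emph{base} of a visit with track $\kappa$ is the point $(\kappa,\kappa)$. A \emph{hook} is a horizontal path followed by a vertical path. The visit is replaced by the walk in unit steps
\begin{align*}
(\kappa,\kappa)\to(0,\kappa)\to(m-1,\kappa)\to(\kappa,\kappa)\to(\kappa,0)\to(\kappa,m-1)\to(\kappa,\kappa),
\end{align*}
followed by a hook to the point where its lane continues, if any. We call the second and the fifth piece its \emph{rightward run} and its \emph{upward run}.

For a block $F$ of level $J$ let $x(F)$ be the base of the visit that follows the escort of $F$ on its lane. The escort of $F$ begins at $x(F^-)$, which lies in the tile of $F$. It takes the visits of $F$ in order of phase, and for each of them it moves by a hook to the base and then follows the walk of the visit. It ends with a hook to $x(F)$. In each root we \emph{mark} one block of level $J$ for each tile. The escort of a marked block starts with an additional closed walk that passes through every point of the tile a bounded number of times.

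Every term of every walk is now replaced by a \emph{bead} of three consecutive nodes, located at that point. The block $F$ consists of the beads of its escort in their natural order, with each bead of a visit inserted directly after the corresponding bead of the escort. The first and the last bead of $F$ belong to the escort. This defines the order of the cells and the lanes. Beads that are consecutive, in the order or on a lane, lie at equal or adjacent points. A visit has between $2m$ and $cm$ nodes.

Within one root each point carries a bounded number $c_2$ of beads at most. Indeed, apart from hooks, the point $(x,y)$ of a tile is used only by the visits with tracks $x$ and $y$, by the escorts that follow them, and by one additional closed walk. Hooks join bases in tiles at distance at most two, and each base is an end of a bounded number of hooks. By letting the escorts of the marked blocks pause, we can raise the number of beads at each point to any prescribed value between $c_2$ and $150c_2^2$. We allow such pauses from now on. A block of level $j$ has at most $c\ell_j^2$ cells.

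\begin{lem}\label{L:length}
The adoptions can be chosen, independently of the pauses, such that every route of level $j$ has at most $cL_j$ nodes.
\end{lem}

\begin{proof}
The lengths of the escorts depend on the adoptions, so we balance upper bounds that do not. The block of level $J$ that receives a visit is determined by the tile and by the block, phase and direction of the original segment. For $F$ of level $J$ let $\omega(F)$ be the sum of $c_1g_i$ over all such triples that lead to $F$, where $i$ is the level of the block in the triple. Add $m$ if $F$ is marked. By Lemma~\ref{L:load} the route of $F$ has at most $cm\,\omega(F)$ nodes. Within one root the sum of $\omega(F)$ over the blocks with a given tile is at most $m+88\sum_i\Lambda^ic_1g_i\leq cm$.

Give the route of $F$ the weight $m\,\omega(F)$. Give a route of level $j<J$ the weight $K_j\ell_j$ plus the weights of the routes that it adopts. Outside of the adopted routes it has at most $cQk_{j+1}+ck_j\leq cK_jk_j$ visits, so its number of nodes is at most $c$ times its weight. The routes of one block of level $j$ have total weight at most
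\begin{align*}
cm^2k_j^2+\sum_{j\leq i<J}\Lambda^{i-j}\frac{k_j^2}{k_i^2}\cdot4b_iK_i\ell_i
=cm^2k_j^2+4mk_j^2\sum_{j\leq i<J}\Lambda^{i-j}g_i\leq c\ell_j^2.
\end{align*}
Treat the routes of $X_1,X_2,\dots$ in turn. A route of $X_q$ cannot be given to a carrier that already holds a route of $X_{q-2}$, $X_{q-1}$ or $X_q$. This excludes at most $6b_{j+1}\leq b_j/2$ carriers of the required type. Choose the lightest of the others, whose weight is at most $c\ell_j^2/b_j$. By~\eqref{eq:par} the largest weight $w_j$ at level $j$ satisfies $w_j\leq cL_j+w_{j+1}$ and $w_J\leq cL_J$, and the claim follows.
\end{proof}

\emph{Links.} There are three families of links. First, any two consecutive nodes that are not consecutive on a lane are joined by a plain link, called a \emph{neighbour link}. It has at least one end on an escort. Thus any two consecutive cells are compared in every round.

The other links lead from a visit $U$ to a later visit $V$ in the same tile and root. Such a link joins the middle nodes of the two beads at which the rightward run of $U$ crosses the upward run of $V$.

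Secondly, let $Z$ be a block whose level lies between $1$ and $J-1$. Each active route of $Z^-$ has its last stop in $Z$, each active route of $Z^+$ has its first stop in $Z$, and each reservoir of the parent of $Z$ has a stop in $Z$. Consider only the second circuits of these stops. We place a rear link wherever the complete row of an active route of $Z^-$ crosses the complete column of a reservoir. We place a front link wherever the complete row of a reservoir crosses the complete column of an active route of $Z^+$. The rows have phase $10$ and the columns have phase $13$, so each of these links leads from a child of $Z$ to a later child. They are the only rear and front links. Hence
\begin{align}\label{eq:active}
\text{no rear link ends on an active lane, and no front link starts on one.}
\end{align}
These links form a rear crossbar and a front crossbar. To verify~\eqref{eq:sync}, note that all visits of a segment but the last have the same number $\lambda$ of beads. Suppose that a segment in row $y$ with track $\kappa$ crosses a segment in column $x$ with track $\tilde\kappa$. Counted from the beginnings of the segments, the linked beads are preceded by $\lambda(x-1)+\kappa+\tilde\kappa$ and $\lambda(y-1)+2(m-1)+\kappa+\tilde\kappa$ beads. The difference has the required form.

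Thirdly, let $B$ be a block of level $j<J$. A lane that meets $B$ but contains no active route of $B$ is called \emph{foreign} to $B$. By the definition of the routes there are two kinds of foreign lanes.
\begin{enumerate}
\item[(a)] The lane contains a passive route of $B$. Then it has at most $cL_j$ nodes in $B$, and it has a stop in $X_{Q-2}$ or in $X_{Q-1}$. We call the last visit of one such stop its \emph{exit}.
\item[(b)] The lane has between $1$ and $22$ segments in $B$. They account for all its nodes in $B$, except for a part in $X_1$ if it contains a route of $B^-$, and a part in $X_Q$ if it contains a route of $B^+$. So it has at most $c(\ell_j+L_{j+1})\leq c\Gamma^j\ell_j$ nodes in $B$. We call the last visit of the last of these segments its \emph{exit}.
\end{enumerate}
In both cases the child that contains the exit has the same square as a later child, namely $X_Q$ or a child in sweep $23$. If the segment of the exit lies in the $i$-th row or column of this square, then every collector of $B$ with index $i$ visits the tile of the exit in that later child. We choose one of these collectors and place a plain link, called a \emph{tap} of $B$, from the exit to such a visit. The nodes of the foreign lane in $B$, up to and including the start of the tap, form its \emph{stub}.

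A foreign lane has \emph{class} $2$ if it is passive, class $3$ if it is active and contains a route of $B^+$, and class $1$ otherwise.

\begin{lem}\label{L:taps}
The taps of $B$ can be chosen such that each collector receives at most $c\Gamma^jK_j$ of them, all from lanes of the same class, and such that these lanes have at most $c\Gamma^jL_j$ nodes in $B$ altogether.
\end{lem}

\begin{proof}
Fix $i$. The exits of kind (b) that call for the index $i$ come from segments in $K_j$ rows and $K_j$ columns, so there are at most $2K_jm$ of them. By Lemma~\ref{L:load} there are at most $cg_j$ such exits of kind (a). Split the $g_j$ collectors with index $i$ into three nearly equal groups, one for each class, and distribute the exits of each kind and class evenly. Then a collector receives at most $c$ taps of kind (a) and at most $cK_jm/g_j\leq c\Gamma^jK_j$ taps of kind (b).
\end{proof}

We also place the mirror images of the taps, called \emph{feeds}. They are plain links from visits of collectors in $X_1$ or in sweep $0$ to the first visit of a stop in $X_2$ or $X_3$ in case (a), and to the first visit of the first segment in case (b). They are distributed as in Lemma~\ref{L:taps}, with $B^-$ in place of $B^+$.

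The links are disjoint. Indeed, neighbour links avoid the middle nodes of the beads. A bead on a rightward or upward run determines the track of the only visit to which it can be linked. Finally, no pair of visits is used both by a crossbar and by a tap or feed, since the stops of a collector of $B$ in the children of $B$ take part in no crossbar. (If a tap and a feed coincide, we keep one copy.)

This completes the network. Each property listed above holds together with its mirror image, and therefore so do the results of the next two sections.

\section{Emptying a block}\label{S:empty}

The aim of this section is to show that a block of level $j$ is emptied in time $c\Gamma^jL_j$ if its active routes are supplied with zeros. Nothing is assumed about the backward tokens on the foreign lanes.

\smallskip
In each round one backward token enters a block $B$ from $B^+$ on each active route of $B$. We call $B$ \emph{free} in this round if all these tokens have the value $0$ after layer \textbf{A}. Set
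\begin{align*}
D_j=c_3\Gamma^jL_j=c_3K_j^2\ell_j/K,
\end{align*}
so that $D_{j+1}\leq D_j/6$. We take $c_3$ large enough for the following proposition, and so large that routes of level $j$, as well as stops in blocks of level $j$, have at most $D_j$ nodes.

\begin{prop}\label{P:empty}
Let $B$ be a block of level $j$. Suppose that during $D_j$ consecutive rounds at most $e_1$ ones enter $B$, and at most $e_2$ of the backward tokens that enter $B$ on its active routes have the value $1$. Then at the end of these rounds $B$ contains at most $e_1+e_2$ ones.
\end{prop}

\begin{proof}
Seen from within $B$, a comparator with one cell outside of $B$ does nothing, or inserts a one, or erases a one. Compare the true process with a second process on $B$ that has the same initial state. In the second process no ones are inserted, a cell is set to $0$ whenever the true process erases a one there, and the backward tokens entering on active routes are set to $0$. The Hamming distance between the two states grows only at the $e_1+e_2$ exceptional events, and then by at most one. So it suffices to prove the following claim.

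\smallskip
\emph{If no one enters $B$ and $B$ is always free, then $B$ is empty after $D_j$ rounds, even if ones are erased at arbitrary moments.}

\smallskip
Erasures do not affect Lemma~\ref{L:flush}, and they never change a token from $0$ to $1$. We use induction from $j=J$ to $j=0$. Call the active routes of $B$ its \emph{own} routes. They contain all escorts in $B$, as well as all collectors of $B$ and of its descendants. By \textbf{T1}, \eqref{eq:active} and Lemma~\ref{L:length}, after $cL_j$ rounds all backward tokens on own routes in $B$ have the value $0$, and this remains so. From then on, by \textbf{T2} and~\eqref{eq:active}, no link in $B$ takes a one away from an own route.

Let $j=J$. The only links inside $B$ are neighbour links, so the other lanes in $B$ receive no further ones. At most $cm^2$ forward tokens of the escort will ever have the value $1$, since $B$ has no more cells than that. The last node in $B$ of any other lane has a neighbour link to the escort. By \textbf{T3} and Lemma~\ref{L:flush} these lanes are empty in $B$ after $cm^2\leq cL_J$ rounds. After $cL_J$ more rounds the escort is empty as well.

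Now let $j<J$, and let $B^\circ$ be the union of $X_1,\dots,X_{Q-3}$. We empty first the stubs, then the rest of $B^\circ$, and then the last three children.

\smallskip
\emph{The stubs.} Consider the links with both ends in $B$. Neighbour links have an end on an own route. The same is true of taps and feeds, because those of a proper ancestor of $B$ join different children of that ancestor. Thus a foreign lane can now receive a one only through a crossbar, and for the same reason this crossbar lies in a block $Z\subseteq B$.

A rear link in $Z$ leads from an active route of $Z^-$ to a passive lane. Unless this route is part of an own route, it is part of a route of $B^-$, and then its lane has class $1$. A front link in $Z$ leads from a passive lane to an active route of $Z^+$. Unless this route is part of an own route, its lane has class $3$. These links do not touch exits. Moreover, a lane of class $1$ has no nodes in $B$ outside of its stub and its exit, no foreign lane has such nodes in $B^\circ$, and the stubs of class $3$ lie in $B^\circ$. Consequently a stub can receive ones only from stubs of the preceding class.

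Suppose that the stubs of the classes before class $a$ are empty. Then those of class $a$ receive no ones. A collector of $B$ that serves class $a$ receives ones in $B$ only through its taps. By Lemmas~\ref{L:length} and~\ref{L:taps}, at most $c\Gamma^jL_j$ of its forward tokens have the value $1$ in $B$ at any time from now on. By \textbf{T3}, the backward token at the end of a stub of class $a$ has the value $0$ after layer \textbf{B} in all but $c\Gamma^jL_j$ rounds. Lemma~\ref{L:flush} shows that these stubs are empty after $c\Gamma^jL_j$ rounds. We apply this for $a=1,2,3$.

\smallskip
\emph{The rest of $B^\circ$.} The remaining ones on foreign lanes in $B^\circ$ lie on exits, and these exits receive no further ones. Let $\rho$ be an own route. Within $B^\circ$ it can receive ones only from these exits, through neighbour links or through taps of descendants of $B$. An escort is at least as long as all the visits that it follows. A collector of level $i$ has at least $K_i^2\ell_{i+1}=K_i\ell_i$ nodes, while the visits at which its taps start have at most $c\Gamma^iK_im\leq cK_i\ell_i$ nodes, because $\Gamma^i\leq k_i$. Hence the number of ones that $\rho$ can still receive in $B^\circ$ is at most $c$ times its length. So at most $cL_j$ of its forward tokens have the value $1$ in $B^\circ$ at any time from now on.

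The last node of each exit has a neighbour link to an escort. By \textbf{T3} and Lemma~\ref{L:flush} the exits in $B^\circ$ are empty after $cL_j$ rounds. After $cL_j$ more rounds the remaining forward tokens with the value $1$ have left, and $B^\circ$ is empty.

\smallskip
\emph{The last children.} The active routes of a child are parts of own routes, so every child is free. By induction $X_{Q-2}$, $X_{Q-1}$ and $X_Q$ are emptied one after the other. The total number of rounds is at most $c\Gamma^jL_j+3D_{j+1}\leq c\Gamma^jL_j+D_j/2$, where $c$ does not depend on $c_3$. This is at most $D_j$ if $c_3\geq2c$.
\end{proof}

\section{Reservoirs}\label{S:res}

Proposition~\ref{P:empty} empties a block completely only if the block is free in every single round. We obtain this from the reservoirs in two steps. Lemma~\ref{L:either} finds a block with few ones or a block with few zeros, and Lemma~\ref{L:spread} shows that a block with few ones makes its predecessor free.

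\smallskip
From now on $K=6c_3\Gamma^4$. Fix a level $j\leq J-2$ and write
\begin{align*}
\ell=\ell_{j+1},\qquad D=D_{j+1}=\frac{K_j^2\ell}{6},\qquad\theta=\frac{b_j\ell^2}{6D}.
\end{align*}
A \emph{crossing} is a move of a one from a block of level $j+2$ to another such block. The rear crossbar in a block of level $j+1$ has $|R|=b_j$ and $|P|\leq2b_{j+1}\leq b_j/2$.

We shall use the following remark on timing. Let $Z$ have level $j+1$, and suppose that a backward token enters $Z^-$ in round $t$ on one of the active routes of $Z^-$. Then it met the reservoir tokens of its wave during the rounds $t-D,\dots,t$. Hence these tokens travelled from the ends of their stops in $Z$ into the crossbar during the rounds $t-2D,\dots,t$.

\begin{lem}\label{L:either}
Let $B$ be a block of level $j$, and suppose that at most $\varphi$ crossings occur in the rounds $1,\dots,2D_j$. Then after these rounds $X_1$ contains at most $2\varphi$ ones, or $X_Q$ contains at most $2\varphi$ zeros.
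\end{lem}

\begin{proof}
Let $I$ consist of the last $D$ of these rounds. Let $\alpha$ range over the waves of the rear crossbar in $X_2$ that contain a token entering $X_1$ on an active route of $X_1$ during $I$. Let $z_\alpha$ be the number of reservoir tokens of $\alpha$ that enter the crossbar with the value $0$. Let $s_\alpha$ be the number of times that the reservoir tokens of $\alpha$ change from $0$ to $1$, from round $1$ until they enter the crossbar. In the mirror image, define $z_\beta$ and $s_\beta$ for the corresponding waves $\beta$ of the front crossbar in $X_{Q-1}$. By \textbf{T1} each of these changes takes place at a link of some crossbar, and so it is a crossing. Therefore
\begin{align}\label{eq:steal}
\sum_\alpha s_\alpha\leq\varphi,\qquad\sum_\beta s_\beta\leq\varphi.
\end{align}

Fix $\alpha$, $\beta$ and a reservoir of $B$. Its tokens in $\alpha$ and in $\beta$ enter their crossbars within the last $3D$ rounds. Between the two crossbars the reservoir has at least $K_j^2$ stops, and hence at least $K_j^2\ell=6D$ nodes. On the other hand it has at most $D_j$ nodes. So the two tokens passed each other between the crossbars, and they did so after round $1$. Directly afterwards the backward token had the value $0$ or the forward token had the value $1$. Summing over the reservoirs we obtain
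\begin{align*}
(z_\alpha+s_\alpha)+(z_\beta+s_\beta)\geq b_j\qquad\text{for all }\alpha\text{ and }\beta.
\end{align*}
It follows that $z_\alpha+s_\alpha\geq b_j/2$ for all $\alpha$, or $z_\beta+s_\beta\geq b_j/2$ for all $\beta$.

In the first case Lemma~\ref{L:cross} shows that at most $s_\alpha$ tokens of $\alpha$ leave the crossbar on active routes of $X_1$ with the value $1$. The others keep the value $0$ by~\eqref{eq:active}. By~\eqref{eq:steal}, Proposition~\ref{P:empty} applies to $X_1$ and $I$ with $e_1=e_2=\varphi$. The second case is the mirror image.
\end{proof}

\begin{lem}\label{L:spread}
Let $Z$ be a block of level $j+1$ that contains at most $\theta$ ones throughout the rounds $t-2D,\dots,t$. Then $Z^-$ is free in round $t$.
\end{lem}

\begin{proof}
Otherwise, by Lemma~\ref{L:cross}, more than $b_j/2$ reservoir tokens of one wave entered the rear crossbar in $Z$ with the value $1$. Consider one of them. It came through the third circuit of its stop, which has at least $2\ell$ nodes and carries no rear or front links. By \textbf{T1} it had the value $1$ all along this circuit. So every forward token that it passed there took the value $1$, and kept it to the end of the circuit.

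While the backward token is on one of the first $\ell$ nodes of the circuit, each of the last $\ell$ nodes holds such a forward token. Thus more than $b_j/2$ reservoirs have at least $\ell$ ones in $Z$ during at least $\ell$ of the $2D+1$ rounds in question. In one of these rounds $Z$ contains more than $b_j\ell^2/(4D+2)\geq\theta$ ones, a contradiction.
\end{proof}

\section{Worst case complexity}\label{S:worst}

We now follow the unsorted region through the levels. Proposition~\ref{P:shrink} treats one level, and Theorem~\ref{T:three} adds up the times and places the network on the mesh.

\smallskip
Call a state \emph{$j$-sorted} if there are two consecutive blocks of level $j$ such that all earlier cells contain zeros and all later cells contain ones. This property is never lost.

\begin{prop}\label{P:shrink}
Let $1\leq j\leq J-2$. A $(j-1)$-sorted state becomes $j$-sorted within $cK_j^{19}\ell_{j+1}$ rounds.
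\end{prop}

\begin{proof}
We keep the notation of Section~\ref{S:res}. Let $W$ be the union of the two blocks of level $j-1$. It has at most $c\ell_{j-1}^2\leq cK_j^4\ell^2$ cells. It consists of $M\leq cK_j^4$ blocks of level $j+1$, and of at most $cK_j^6$ blocks of level $j+2$. Since ones only move to later cells, there will be at most $cK_j^{10}\ell^2$ crossings altogether. Divide time into epochs of
\begin{align*}
2D_j+4DM\leq cK_j^6\ell
\end{align*}
rounds. By~\eqref{eq:par} we have $\theta\geq\ell^2/(cK_j^3)$. Hence one of the first $cK_j^{13}$ epochs contains only $\varphi\leq\theta/3$ crossings. Number its rounds from $1$.

Let $B$ be any block of level $j$ in $W$. We claim that at the end of the epoch there is no one before $B$, or there is no zero after $B$. By Lemma~\ref{L:either} and symmetry we may assume that the first child $X_1$ of $B$ contains at most $2\varphi$ ones after round $2D_j$. For the rest of the epoch it then contains at most $3\varphi\leq\theta$ ones. By Lemma~\ref{L:spread} its predecessor is free after round $2D_j+2D$. By Proposition~\ref{P:empty} this predecessor contains at most $\varphi$ ones after round $2D_j+3D$, and hence at most $\theta$ ones for the rest of the epoch. Repeating the argument, we find that all blocks of level $j+1$ in $W$ that precede $B$ are free after round $2D_j+3DM$.

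No one enters the first of these blocks. So Proposition~\ref{P:empty}, now with $e_1=e_2=0$, empties them one after the other within $DM$ further rounds. This proves the claim.

If the state is not yet sorted, then the first one precedes the last zero, and both lie in $W$. By the claim no block of level $j$ lies strictly between them. So in either case the state is $j$-sorted.
\end{proof}

If the cells of a network are the processors of the mesh, in some order, then the \emph{length} of a comparator is the distance in the mesh between its two cells.

\begin{thm}\label{T:three}
There is a constant $C$ with the following property. For every $n$ there are an order of the processors of the $n\times n$ mesh and a network of period three on them, with comparators of length at most $C$, that sorts every input within $Cn$ rounds.
\end{thm}

Two remarks show that this is best possible. The time cannot be $o(n)$, since a key may have to cross half of the mesh. The period cannot be two either. In that case the comparators would form a connected graph of maximum degree two on $n^2$ vertices, and some key would need $\Omega(n^2)$ rounds to reach its cell.

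\begin{proof}[Proof of Theorem~\ref{T:three}]
For bounded $n$ use odd-even transposition sort along a Hamiltonian path. So let $n$ be large. The side length
\begin{align*}
\ell_0=4c_1\mu\Gamma^JK_0\cdots K_{J-1}
\end{align*}
has the same value for the parameters $(J,\mu)=(J,\Gamma K_J)$ and $(J+1,1)$, and it at most doubles when $\mu$ increases by one. We can therefore choose $J\geq3$ and $\mu$ such that $12c_2\ell_0\leq n\leq24c_2\ell_0$. Fix one root.

Split the rows of the mesh into $\ell_0$ intervals whose lengths lie between $12c_2$ and $29c_2$ and are, with at most one exception, divisible by six. Do the same with the columns. This divides the mesh into patches, one for each point. We choose the exceptional intervals to be those of the point that carries the last bead of the root. By means of the pauses, give each point $\lceil s/6\rceil$ beads, where $s$ is the size of its patch. After at most five cells are removed from the end of the root, the cells at each point can be identified with the processors in its patch.

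Keep the comparators between the remaining cells of the root. They join cells at equal or adjacent points, so they have bounded length. Given an input, fill all earlier cells of the infinite network with zeros and all later cells with ones. Then the discarded comparators never act, and the results of the previous sections apply.

The initial state is $0$-sorted. By Proposition~\ref{P:shrink} it is $(J-2)$-sorted after at most
\begin{align*}
c\sum_{j=1}^{J-2}K_j^{19}\ell_{j+1}
=c\ell_0\sum_{j=1}^{J-2}\frac{K_j^{19}}{K_0\cdots K_j}
\leq c\ell_0\sum_{j\geq1}\Gamma^{38j-j(j+1)}
\leq c\ell_0
\end{align*}
rounds. The unsorted region then has at most $c\ell_{J-2}^2\leq c\Gamma^{14J}$ cells, so there are at most $c\Gamma^{28J}$ inversions. Since all pairs of consecutive cells are compared, every round removes an inversion until the state is sorted. Finally $\Gamma^{28J}\leq c\ell_0$, because $\ell_0\geq\Gamma^{J(J-1)}$.
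\end{proof}

It remains to pass to the edges of the mesh. We use the standard simulation along disjoint paths, as in~\cite{BRS}.

\begin{thm}\label{T:mesh}
There is a constant $C'$ with the following property. For every $n$ there are an order of the processors of the $n\times n$ mesh and a sequence of at most $C'$ matchings of the mesh, whose edges perform compare-exchanges or unconditional exchanges, such that $C'n$ repetitions of this sequence sort every input.
\end{thm}

\begin{proof}
Consider one layer of the network in Theorem~\ref{T:three}, and join the cells of each comparator by a shortest path. These paths have bounded length and distinct ends, so each meets a bounded number of others. Colour them with a bounded number of colours such that paths of the same colour are disjoint. Treat the colours in turn, and the paths of one colour simultaneously. On each path use exchanges to move the key at one end until it is adjacent to the other end, perform the compare-exchange, and undo the exchanges. This has the effect of the comparator and returns all other keys to their places. Thus a bounded number of matchings reproduces one round.
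\end{proof}

\end{document}
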